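# A short proof of weak existence for an equation driven by very rough fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Swanson, Xiao and Zhang showed that the solution of a fractional stochastic heat equation, observed at one point of space, solves $dY=g(Y)\,dX$ in probability, where $X$ is a fractional Brownian motion of index $H\le 1/4$. We give a short self-contained proof, valid for all $H<1/2$. It uses only the scaling of the heat kernel and one $L^2$ identity. The original statement claims uniformity down to time zero. We show that this is false unless the solution is constant, and we prove the theorem on exactly the range of times where it holds. The same argument gives their approximation theorem with the optimal exponent.

## 1. Introduction

Fix $T>0$, a Lipschitz function $g:\mathbb R\to\mathbb R$, and $H\in(0,\frac12)$. Put
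$$
\alpha=\frac1{1-2H},\qquad
\kappa^2=\frac{(1-2H)\Gamma(1-2H)}{2\pi H}=\frac{\Gamma(1/\alpha)}{\pi(\alpha-1)},\qquad
c=2^{(1-2H)/2}\kappa .
$$
Let $u$ be the mild solution of
$$
\partial_tu=-\tfrac12(-\Delta)^{\alpha/2}u+\frac1{c\kappa}\,g(\kappa u)\,\dot W \tag{1}
$$
with constant initial value $u_0$, where $\dot W$ is space-time white noise. Write $y_0=\kappa u_0$.

We say that $(X,Y)$ *solves the equation uniformly on* $J_\varepsilon\subset[0,T]$ if
$$
\lim_{\varepsilon\downarrow0}\ \sup_{t\in J_\varepsilon}
\mathbb P\left\{\left|\frac{Y_{t+\varepsilon}-Y_t}{X_{t+\varepsilon}-X_t}-g(Y_t)\right|>\delta\right\}=0
\qquad\text{for all }\delta>0. \tag{2}
$$

The main theorem of Khoshnevisan, Swanson, Xiao and Zhang [1, Theorem 1.1] concerns $H\le\frac14$. It asserts that some probability space carries a fractional Brownian motion (fBm) $X$ of index $H$ and a process $Y\in\bigcap_{\gamma<H}C^\gamma([0,T])$, with the law of $\kappa u_\cdot(0)$, such that (2) holds with $J_\varepsilon=(0,T]$.

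### Results

**Theorem 1.** *There is a probability space carrying a white noise and a standard fBm $X$ of index $H$ with the following properties. The process $Y_t=\kappa u_t(0)$ has a version in $\bigcap_{\gamma<H}C^\gamma([0,T])$, and (2) holds with $J_\varepsilon=[t_\varepsilon,T]$ whenever $0<t_\varepsilon\le T$ and $t_\varepsilon/\varepsilon\to\infty$.*

This is the theorem of [1], with the same equation and constants, except for times of order $\varepsilon$. That exception is a necessary correction.

**Theorem 2.**

(a) *Suppose $g(y_0)\neq0$ and $\liminf_{\varepsilon\downarrow0}t_\varepsilon/\varepsilon<\infty$. Then no process with the law of $Y$ satisfies (2) on $[t_\varepsilon,T]$ with any fBm of index $H$, standard or not, on any probability space.*

(b) *There is a centered Gaussian field $\Xi_0(x)$, independent of the noise after time $0$ and with $\Xi_0(0)=0$, with the following property. If the initial condition is changed to $\kappa u_0(x)=y_0+g(y_0)\Xi_0(x)$, then Theorem 1 holds with $J_\varepsilon=[0,T]$.*

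So the statement printed in [1] is true exactly when $g(y_0)=0$, in which case $u$ is constant. The slip is in [1, §5], where a bound of order $t^{H-1}\varepsilon$ is treated as $O(\varepsilon)$ uniformly in $t$. One can keep the constant initial profile (Theorem 1) or the whole time interval (Theorem 2(b)). In particular, the existence assertion of [1] holds as printed, for any prescribed $Y_0$.

The main technical result of [1] is its Theorem 4.1. We do not need it, but our argument also proves it, with the exponent $2H/(1+H)$ improved to $2H$. This answers the question in [1, Remark 4.2].

**Theorem 3.** *Let $H\le\frac14$ and $f=g/(c\kappa)$. Let $v$ solve $\partial_tv=-\frac12(-\Delta)^{\alpha/2}v+\dot W$ with $v_0=0$. For each $q\ge2$ there is a constant $C$ such that, for all $t\in[0,T]$, $x\in\mathbb R$ and $\varepsilon\in(0,1)$,*
$$
\big\|u_{t+\varepsilon}(x)-u_t(x)-f(\kappa u_t(x))\,\big(v_{t+\varepsilon}(x)-v_t(x)\big)\big\|_{L^q(\Omega)}\le C\varepsilon^{2H}.
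$$
*The exponent cannot be increased in general.*

### Previous proofs and what is new

The proof in [1] estimates the linearization error through five lemmas. It then identifies $v_\cdot(0)$ as a bifractional Brownian motion and extracts an fBm by the Lei–Nualart decomposition [2].

The shortest earlier route that I know replaces the five lemmas by a three-term estimate. This is due to Pospíšil and Tribe [3] for $\alpha=2$, and to Li, Shu and Yan [4] and Olivera and Tudor [5] for $1<\alpha\le2$. It uses space-time Hölder estimates for $u$, heat kernel estimates, an auxiliary noise and a tuned cutoff. The fBm must still be extracted afterwards. Recent extensions [6, 7] follow these two schemes.

For $\alpha=2$ on the circle and a $C^5$ coefficient, Hairer and Pardoux [8] obtain a pathwise form of Theorem 3, with any exponent below $2H$, using regularity structures.

The proof below makes the following replacements.

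| Earlier proofs | This proof |
|---|---|
| Bifractional motion, its decomposition, and a remainder estimate | $X$ is one Wiener integral, with the same kernel as $Y$ |
| Pointwise, weighted and time-tail estimates for the heat kernel | The tail of one fixed $L^2$ function tends to zero |
| Quoted space-time Hölder estimates for $u$ | The identity that normalizes $X$, and continuity of translation in $L^2$ |
| A cutoff $\varepsilon^a$ chosen to balance error terms | Any box of size $r$ with $\varepsilon\ll r\ll1$ |

The individual ideas have precedents. Freezing the coefficient at a slightly earlier time is used in [3], and differentiating a stochastic integral in probability goes back to Isaacson [9]. Our formula for $X$ is the pinned string of Mueller and Tribe [10], in the spirit of Mandelbrot and Van Ness [11]. Treating a squared kernel increment as a concentrating probability measure is familiar from work on power variations [12, 13]. What is new is their combination into a proof that needs no kernel estimates and, as far as I know, Theorems 2 and 3.

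### Conventions

Let $W$ be white noise on all of $\mathbb R^2$, **including negative times**, with its natural augmented filtration $(\mathcal F_t)_{t\in\mathbb R}$. Write $I(\Phi)=\int\Phi\,dW$ for the Itô–Walsh integral [14, 15]. Points of $\mathbb R^2$ are $z=(t,x)$ and $w=(s,y)$. The norms of $L^2(\mathbb R^2)$ and $L^q(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_q$. Constants $C$ never depend on $z$, $\varepsilon$ or $r$.

We use two basic properties of the integral. Let $\varphi\in L^2(\mathbb R^2)$ be deterministic.

**(I1)** If $Z$ is predictable and $q\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities give
$$\|I(\varphi Z)\|_q\le C_q\|\varphi\|\sup_{w:\,\varphi(w)\ne0}\|Z(w)\|_q .$$

**(I2)** If $\varphi$ vanishes before time $a$ and $F\in L^2(\Omega)$ is $\mathcal F_a$-measurable, then $I(F\varphi)=F\,I(\varphi)$.

Adapted $L^2(\Omega)$-continuous fields are identified with their predictable versions.

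## 2. Proof of Theorem 1

### Step 1. The kernel and the fBm

Define $p_t$ by $\hat p_t(\xi)=e^{-t|\xi|^\alpha/2}$ for $t>0$, and $p_t=0$ for $t\le0$. Put
$$
G_z(w)=c^{-1}p_{t-s}(x-y),\qquad K_{z,\varepsilon}=G_{(t+\varepsilon,x)}-G_{(t,x)} .
$$
Apply Plancherel's theorem in $y$, and integrate over $t<s<t+\varepsilon$ and over $s<t$. This gives
$$
c^2\|K_{z,\varepsilon}\|^2
=\frac1{2\pi}\int_{\mathbb R}\frac{(1-e^{-\varepsilon|\xi|^\alpha})+(1-e^{-\varepsilon|\xi|^\alpha/2})^2}{|\xi|^\alpha}\,d\xi
=\frac2\pi\int_0^\infty\frac{1-e^{-\varepsilon\xi^\alpha/2}}{\xi^\alpha}\,d\xi .
$$
By integration by parts, the last expression is $2\kappa^2(\varepsilon/2)^{2H}=c^2\varepsilon^{2H}$. Thus
$$
\|K_{z,\varepsilon}\|=\varepsilon^H. \tag{3}
$$
Hence the centered Gaussian process
$$
X_t=I\big(G_{(t,0)}-G_{(0,0)}\big),\qquad t\ge0,
$$
taken in its continuous version, is a standard fBm of index $H$.

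Write $|w|=\max(|s|,|y|^\alpha)$ and $B(z,r)=\{w:|w-z|<r\}$, and let $k=K_{(0,0),1}$. The scaling of $p$ gives $K_{z,\varepsilon}(t+\varepsilon s,\,x+\varepsilon^{1/\alpha}y)=\varepsilon^{-1/\alpha}k(s,y)$. Therefore
$$
\|K_{z,\varepsilon}1_{B(z,r)^c}\|=\varepsilon^H\tau(r/\varepsilon),\qquad\text{where }\tau(L)=\|k1_{\{|w|\ge L\}}\| . \tag{4}
$$
Since $k\in L^2$, we have $\tau(L)\to0$ as $L\to\infty$.

### Step 2. The solution

This step is the usual fixed-point argument, included so that nothing about (1) is quoted. Let $S=[0,T+1]\times\mathbb R$. In terms of $U=\kappa u$, the mild form of (1) on $S$ is $U=\Psi U$, where
$$
\Psi V(z)=y_0+I\big(G_z1_S\,g(V)\big).
$$
The function $\bar p(s,y)=p_s(y)1_S(s,y)$ is in $L^2$, by (3) with $\varepsilon=T+1$.

Fix $q\ge2$, and consider the Banach space of adapted fields $V$ that are bounded and continuous from $S$ to $L^q(\Omega)$. For such $V$, (I1) and (3) give
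$$
\|\Psi V(t,x)-\Psi V(t',x')\|_q\le C_V\big(|t-t'|^H+\|\bar p(\cdot,\cdot+x-x')-\bar p\|\big). \tag{5}
$$
Translation is continuous in $L^2$, so $\Psi V$ is uniformly continuous. It is bounded because $\Psi V(0,x)=y_0$.

In the equivalent norm $N_\beta(V)=\sup_S e^{-\beta t}\|V(t,x)\|_q$, (I1) gives
$$N_\beta(\Psi V-\Psi V')\le C\|e^{-\beta s}\bar p\|\,N_\beta(V-V'),$$
with $C$ independent of $\beta$. So $\Psi$ is a contraction for large $\beta$. Its fixed point is the mild solution $U$, which by uniqueness is the same for all $q$.

By (5) and Kolmogorov's continuity theorem, $Y_t=U(t,0)$ has a version that is Hölder continuous of every order $\gamma<H$. Also, $Z=g(U)1_S$ is bounded in every $L^q(\Omega)$, and
$$
\omega_q(r):=\sup\{\|Z(w)-Z(w')\|_q:\ w,w'\in S,\ |w-w'|\le r\}\longrightarrow0\quad\text{as }r\downarrow0 .
$$

### Step 3. Freezing the coefficient

Fix $z=(t,x)\in S$, and define a linear map on $L^2(\mathbb R^2)$ by
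$$
D(\varphi)=I(\varphi Z)-Z(z)\,I(\varphi).
$$
By (I1) and the Cauchy–Schwarz inequality,
$$
\|D(\varphi)\|_q\le C\|\varphi\| . \tag{6}
$$

Suppose now that $\varphi$ vanishes outside $B(z,r)\cap S$. Let $F=Z(\max(t-r,0),x)$ be the value of $Z$ at the bottom of this box. By (I2), subtracting $F$ from $Z$ does not change $D(\varphi)$:
$$
D(\varphi)=I\big(\varphi\,(Z-F)\big)-\big(Z(z)-F\big)I(\varphi).
$$
On the box, which contains $z$, we have $\|Z-F\|_{2q}\le\omega_{2q}(2r)$. So the same two inequalities give
$$
\|D(\varphi)\|_q\le C\,\omega_{2q}(2r)\,\|\varphi\| . \tag{7}
$$

### Step 4. Conclusion

Let $\varepsilon<1$, $t\in[t_\varepsilon,T]$, $z=(t,0)$ and $K=K_{z,\varepsilon}$. By the definitions of $X$ and $Y$,
$$
Y_{t+\varepsilon}-Y_t-g(Y_t)(X_{t+\varepsilon}-X_t)=D(K).
$$
Take $r=\min(t_\varepsilon,\sqrt\varepsilon)$, so that $B=B(z,r)\subset S$. Apply (7) to $K1_B$ and (6) to $K1_{B^c}$. By (3) and (4),
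$$
\varepsilon^{-H}\|D(K)\|_2\le C\big(\omega_4(2r)+\tau(r/\varepsilon)\big). \tag{8}
$$
The right side does not depend on $t$. It tends to $0$, because $r\to0$ and $r/\varepsilon\to\infty$.

Finally, $\mathcal N=\varepsilon^{-H}(X_{t+\varepsilon}-X_t)$ is standard normal. For every $\eta>0$, the probability in (2) is therefore at most
$$
\mathbb P\{|\mathcal N|\le\eta\}+\mathbb P\{\varepsilon^{-H}|D(K)|>\delta\eta\}
\le\eta+\frac{\varepsilon^{-H}\|D(K)\|_2}{\delta\eta}.
$$
Let $\varepsilon\downarrow0$ and then $\eta\downarrow0$. This proves Theorem 1. ∎

## 3. Time zero: proof of Theorem 2

**(a)** Fix $\lambda>0$, and take $t=\lambda\varepsilon$, $z=(t,0)$ and $K=K_{z,\varepsilon}$. Since $Z$ vanishes outside $S$,
$$
Y_{t+\varepsilon}-Y_t=g(Y_t)\,I(K1_S)+D(K1_S).
$$
Splitting $K1_S$ as in (8), with $r=\sqrt\varepsilon$, shows that $\varepsilon^{-H}\|D(K1_S)\|_2\to0$. Also $g(Y_t)\to g(y_0)$. By scaling, $\varepsilon^{-H}I(K1_S)$ is centered normal with variance
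$$\rho(\lambda)=\|k1_{\{s>-\lambda\}}\|^2 .$$
Hence
$$
\varepsilon^{-H}\big(Y_{(\lambda+1)\varepsilon}-Y_{\lambda\varepsilon}\big)\ \Longrightarrow\ N\big(0,\,g(y_0)^2\rho(\lambda)\big). \tag{9}
$$
This depends only on the law of $Y$. The function $\rho$ is strictly increasing, because $c\,k(-s,\cdot)=p_{s+1}-p_s\ne0$ for every $s>0$.

By hypothesis, there are $\lambda_0>0$ and $\varepsilon_n\downarrow0$ with $t_{\varepsilon_n}\le\lambda_0\varepsilon_n$. Suppose (2) held for a copy of $Y$ and a process equal to $\sigma$ times a standard fBm. For each $\lambda\ge\lambda_0$, the quotient in (2) at $t=\lambda\varepsilon_n$ would tend to $g(y_0)$ in probability. By Slutsky's lemma, the limit in (9) would be $N(0,g(y_0)^2\sigma^2)$. Thus $\rho(\lambda)=\sigma^2$ for all $\lambda\ge\lambda_0$, a contradiction.

**(b)** Let $S^-=[-1,0)\times\mathbb R$, and define
$$
\Xi_t(x)=I\big((G_{(t,x)}-G_{(0,0)})1_{S^-}\big),\qquad (t,x)\in S .
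$$
This Gaussian field is $\mathcal F_0$-measurable, and $\Xi_0(0)=0$. By (I1), it is bounded in every $L^q(\Omega)$ and satisfies (5), with $\bar p$ cut off at time $T+2$.

The kernel $p_t$ is integrable, since $\hat p_t$ and its derivative are square integrable, and $\int p_t=1$. The semigroup property and the stochastic Fubini theorem give $\Xi_t=p_t*\Xi_0$. So Step 2, with $g(y_0)\Xi$ added to $\Psi$, produces the mild solution $U$ with the new initial profile and the same regularity.

Set $Z=g(U)$ on $S$, $Z=g(y_0)$ on $S^-$, and $Z=0$ elsewhere. For $Y_t=U(t,0)$ and $z=(t,0)$, we again have $Y_{t+\varepsilon}-Y_t=I(K_{z,\varepsilon}Z)$.

For $t\in[0,T]$ and $r\le1$, the bound (7) now holds for every $\varphi$ vanishing outside $B(z,r)$. The only new case is $t<r$. There $F=Z(0,0)=g(y_0)$ is deterministic, and $Z-F=0$ on $S^-$. Step 4 therefore applies with $r=\sqrt\varepsilon$ to all $t\in[0,T]$. ∎

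## 4. The optimal rate: proof of Theorem 3

Now $\alpha\le2$. Take $Z$ and $D$ as in Section 2, and let $K=K_{z,\varepsilon}$. The random variable in Theorem 3 is $\kappa^{-1}D(K1_S)$. We find rates for $\omega_q$ and $\tau$, and then apply (7) on dyadic shells, as in the usual proofs of Schauder estimates.

**The rate for $\omega_q$.** By Plancherel's theorem,
$$
\|\bar p(\cdot,\cdot+h)-\bar p\|^2\le\frac1\pi\int_{\mathbb R}\frac{1-\cos h\xi}{|\xi|^\alpha}\,d\xi=C|h|^{\alpha-1}=C|h|^{2\alpha H}.
$$
So (5) gives $\omega_q(r)\le Cr^H$ for all $r>0$.

**The rate for $\tau$.** Write $\dot p_s=\partial_sp_s$. The Fourier transforms of $p_1$ and $\dot p_1$ are square integrable together with their first derivatives. Hence $(1+|y|)p_1$ and $(1+|y|)\dot p_1$ lie in $L^2(\mathbb R)$. Since $\alpha\le2$, scaling gives finite constants $C_1,C_2$ such that, for $s>0$,
$$
\int(s+|y|^\alpha)\,p_s(y)^2\,dy=C_1s^{2H},\qquad
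\int(s+|y|^\alpha)\,\dot p_s(y)^2\,dy=C_2s^{2H-2}.
$$

It follows that $\int|w|\,k(w)^2\,dw<\infty$. To see this, use $c\,k(-s,\cdot)=p_{s+1}-p_s$, which vanishes for $s\le-1$. The range $|s|\le1$ contributes a finite amount, by $\|k\|=1$ and the first identity. For $s>1$ we have $(p_{s+1}-p_s)^2\le\int_s^{s+1}\dot p_\theta^2\,d\theta$, so this range contributes at most $C\int_1^\infty\theta^{2H-2}\,d\theta<\infty$.

Markov's inequality now gives $\tau(L)\le CL^{-1/2}$.

**Summation.** Let $A_0=B(z,\varepsilon)$, and let $A_j=B(z,2^j\varepsilon)\setminus B(z,2^{j-1}\varepsilon)$ for $j\ge1$. By (3) and (4), $\|K1_{A_j}\|\le C\varepsilon^H2^{-j/2}$. The map $D$ is continuous by (6), so (7) yields
$$
\|D(K1_S)\|_q\le\sum_{j\ge0}\|D(K1_{S\cap A_j})\|_q
\le C\sum_{j\ge0}(2^j\varepsilon)^H\,\varepsilon^H2^{-j/2}\le C\varepsilon^{2H}.
$$

**Optimality.** Take $g(y)=y$, $y_0=1$ and $t=0$. Then $D(K1_S)=I\big(G_{(\varepsilon,x)}1_S(U-1)\big)$. By scaling, $c^{-2}\int p_s(y)^2\,dy=bs^{2H-1}$ for some $b>0$.

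Since $\mathbb EU=1$, we have $\mathbb EU^2\ge1$. The Itô isometry then gives $\mathbb E(U(s,y)-1)^2\ge bs^{2H}/(2H)$. A second use of the isometry gives
$$
\|D(K1_S)\|_2^2\ge\frac{b^2}{2H}\int_0^\varepsilon(\varepsilon-s)^{2H-1}s^{2H}\,ds=b'\varepsilon^{4H}
$$
with $b'>0$. So no exponent larger than $2H$ is possible, for any $q\ge2$. ∎
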